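\documentclass[leqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\R^d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lapi}{\Delta_\infty}
\newcommand{\Pb}{\overline P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf The free boundary of the porous medium equation with the infinity-Laplacian. Tangent cones, corners and limit shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the free boundary of the equation $\rho_t=\lapi(\rho^m)$, $m>1$, a problem left open by Portilheiro and V\'azquez. The results hold in all dimensions and for every bounded viscosity solution with continuous, compactly supported data. The pressure is locally Lipschitz for positive times, and so is the free boundary outside the initial support. Outside the convex hull of that support, the zero set has a unique, convex tangent cone at every free boundary point. There the normal is continuous and Darcy's law holds pointwise, except on a rectifiable set of codimension one in the free boundary. In contrast with the standard porous medium equation, this singular set can persist for all time, and it can be dense. Finally, we locate the free boundary for large times with an error that tends to zero. Its limit shape is in general not a sphere.
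\end{abstract}

\section{Introduction}

A diffusion of porous medium type which acts only along the gradient is modelled by the equation
\begin{equation}\label{E:rho}
\rho_t=\lapi(\rho^m),\qquad \lapi w:=|Dw|^{-2}\langle D^2w\,Dw,Dw\rangle,
\end{equation}
where $m>1$. It was introduced by Portilheiro and V\'azquez \cite{PV}. In terms of the pressure $u=\frac m{m-1}\rho^{m-1}$, and with $k=m-1$, the Cauchy problem reads
\begin{equation}\label{E:u}
u_t=k\,u\,\lapi u+|Du|^2\quad\text{in }\Rd\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
They constructed a maximal viscosity solution and showed that, for compactly supported data, its free boundary lies at distance $(R+o(1))\,t^{1/(m+1)}$ from the origin. They left open the regularity and the fine behaviour of the free boundary, which are the subject of this paper.

For the standard porous medium equation (PME) the free boundary becomes smooth in finite time. This is the outcome of the work of Caffarelli, V\'azquez and Wolanski \cite{CVW}, Caffarelli and Wolanski \cite{CW}, Koch \cite{K}, and Kienzler, Koch and V\'azquez \cite{KKV}; see also the recent paper \cite{LWZ}. That theory relies on diffusion in all directions. Equation \eqref{E:u} has no diffusion along the level sets, and it is degenerate even where $u>0$. Already for the stationary equation $\lapi w=0$ in dimensions $d\ge3$, differentiability is a theorem of Evans and Smart \cite{ES}, and continuity of the gradient is very recent \cite{O}. We will see that the free boundary of \eqref{E:u} does not regularize like that of the PME. Its structure resembles that of a front moving by an eikonal equation.

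Throughout the paper $u_0\not\equiv0$ is continuous, nonnegative and compactly supported, and $K$ is the convex hull of its support. The function $u$ is \emph{any} bounded viscosity solution of \eqref{E:u} in the sense of \cite{PV}, for instance the maximal one. We never use uniqueness. The positivity set and the arrival time are
\[
\Omega(t):=\{x: u(x,t)>0\},\qquad T(x):=\inf\{t: u(x,t)>0\}.
\]

\subsection{Results on regularity}

We begin with estimates that hold for all such data. Let $\gamma=(m-1)/(m+1)$.

\begin{theorem}\label{T:lip}
The pressure is locally Lipschitz in $\Rd\times(0,\infty)$, and wherever it is differentiable
\begin{equation}\label{E:AB}
u_t\ge|Du|^2-\frac{\gamma u}{t},\qquad |Du|^2\le\frac{2\max u(\cdot,t)}{(m+1)\,t}.
\end{equation}
Over $\Rd\setminus\supp u_0$ the free boundary is the graph of $T$. There $T$ is locally Lipschitz, with
\begin{equation}\label{E:DT}
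|DT(x)|\le\frac{(m+1)\,T(x)}{\dist(x,\supp u_0)}\quad\text{a.e.}
\end{equation}
\end{theorem}

The Barenblatt solution shows that the three constants are sharp. The first inequality is the one-dimensional Aronson--B\'enilan estimate \cite{AB}, valid here in every dimension. For the PME with $d\ge2$ the pressure need not be Lipschitz \cite{AG}.

Our main result gives the local structure of the free boundary outside $K$. After a finite time, this is the whole free boundary.

\begin{theorem}\label{T:main}
For every $x\notin K$ there is a compact convex set $\cD(x)\subset\Rd\setminus\{0\}$, upper semicontinuous in $x$, such that
\begin{equation}\label{E:cone}
T(x+h)=T(x)+\min_{p\in\cD(x)}p\cdot h+o(|h|)\qquad\text{as }h\to0 .
\end{equation}
In particular, $\{u=0\}$ has a unique tangent cone at $(x,T(x))$, and this cone is convex. Let $\Sigma_j:=\{x\notin K:\dim\cD(x)\ge j\}$.
\begin{itemize}
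\item[(a)] The set $\Sigma_j$ is covered by countably many Lipschitz graphs of dimension $d-j$.
\item[(b)] The function $T$ is differentiable at every point of $\Rd\setminus(K\cup\Sigma_1)$, and $DT$ is continuous on this set. At each such point $x$, Darcy's law holds in the form
\[
Du\to-\frac{DT(x)}{|DT(x)|^2},\qquad u_t\to\frac1{|DT(x)|^2},
\]
as $(x,T(x))$ is approached through points where $u$ is positive and differentiable.
\end{itemize}
\end{theorem}

Singular points do occur. For a large class of data the front obeys Huygens' principle exactly.

\begin{theorem}\label{T:huygens}
Let $E\neq\emptyset$ be a compact subset of a hyperplane, let $R>0$, and let
\[
u_0=\frac{\big(R^2-\dist(\cdot,E)^2\big)_+}{2(m+1)} .
\]
Then $\Omega(t)=\{x:\dist(x,E)<R(1+t)^{1/(m+1)}\}$ for all $t\ge0$.
\end{theorem}

Thus, for $d\ge2$, two equal Barenblatt drops that collide remain a union of two balls, and their free boundary never becomes $C^1$. If $E$ is the set of vertices of a $j$-simplex, $1\le j\le d-1$, then $\Sigma_j$ has dimension $d-j$, so the bound in (a) is attained. For $d\ge3$ one can choose $E$ so that the points with more than one nearest point in $E$ are dense \cite{Z}. Then $\Sigma_1$ is dense in $\Rd\setminus K$. Hence the principle that flatness implies smoothness \cite{KKV} fails for \eqref{E:u}.

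The proofs are organized as follows. In Section~\ref{S:visc} we show that the viscosity inequalities hold up to the free boundary. Section~\ref{S:harnack} contains a sharp Harnack inequality and the Lipschitz bounds for $u$. Section~\ref{S:arrival} completes the proof of Theorem~\ref{T:lip} and gives a quantitative reflection principle.

Theorem~\ref{T:main} is proved in Section~\ref{S:cones}. We consider the time $T(x,\lambda)$ at which the level $\lambda$ reaches $x$, and the convex set of its limiting gradients at a free boundary point. Where the gradient is close to a suitable extreme point of this set, the linearized equation is close to a fixed one-dimensional diffusion. A maximum principle then shows that every blow-up agrees with a traveling wave along a backward characteristic. The Harnack inequality turns this information on a line into a supporting half-space. Propagating an almost extremal gradient is a familiar idea for infinity-harmonic functions \cite{CEG,ES}, and doubling variables in place of differentiating the equation is the weak Bernstein method of Barles \cite{B}. We need no interior regularity beyond Theorem~\ref{T:lip}. Theorem~\ref{T:huygens} is proved in Section~\ref{S:special}.

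\subsection{Results on large time behaviour}

In Section~\ref{S:large} we reduce the error in the position of the front from $o(t^{1/(m+1)})$ to $o(1)$. For $|\theta|=1$, let $h(\theta,t):=\sup_{x\in\Omega(t)}x\cdot\theta$.

\begin{theorem}\label{T:shape}
There exist $R>0$ and a Lipschitz function $c:S^{d-1}\to\R$ such that, as $t$ increases to $\infty$,
\begin{equation}\label{E:mono}
t^\gamma u(x,t)\nearrow\frac{R^2}{2(m+1)},\qquad h(\theta,t)-Rt^{\frac1{m+1}}\searrow c(\theta)
\end{equation}
for every $x$ and $\theta$. Moreover, $-h(-\theta,0)\le c(\theta)\le h(\theta,0)$ and
\[
\sup_{x\in\partial\Omega(t)}\Big|\,|x|-Rt^{\frac1{m+1}}-c\big(x/|x|\big)\Big|\to0 .
\]
\end{theorem}

In Theorem~\ref{T:huygens} the function $c$ is the support function of $E$. The limit shapes therefore include non-spherical ones when $d\ge2$. For $d=1$ the shift is given by the centre of mass, by a theorem of V\'azquez \cite{V}. Shifts that depend on the direction are known for reaction-diffusion fronts \cite{RRR}.

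\medskip
\noindent{\bf Notations}

We write $P=\{(x,t):t\ge0,\ u(x,t)>0\}$, and $\Pb$ for its closure. For a symmetric matrix $X$ we put $X(\xi)=\langle X\xi,\xi\rangle$. The operators $\lapi^\pm\phi$ equal $\lapi\phi$ where $D\phi\ne0$, and the largest and smallest eigenvalue of $D^2\phi$ where $D\phi=0$. The letters $c,C$ also denote positive constants that may change from line to line.

We use the theorem on sums \cite[Theorem 3.2]{CIL}, treating time as one more variable. Let $v,w$ be continuous and $\omega\in C^2$, and suppose that $v(\zeta_1)-w(\zeta_2)-\omega(\zeta_1,\zeta_2)$ has a local maximum on a product of locally compact sets. Then for each $\eps'>0$ there are $(D_{\zeta_1}\omega,X)\in\bar J^{2,+}v$ and $(-D_{\zeta_2}\omega,Y)\in\bar J^{2,-}w$, relative to those sets, with
\[
X(\xi_1)-Y(\xi_2)\le D^2\omega\big((\xi_1,\xi_2)\big)+\eps'(|\xi_1|^2+|\xi_2|^2).
\]
Our vectors $\xi_i$ never depend on $X$ or $Y$. We can therefore let $\eps'\to0$ once the matrices have been eliminated, and we omit this term.

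\section{Viscosity solutions}\label{S:visc}

The Barenblatt solutions are the positive parts of
\[
\cB(x,t)=A(t-t_*)^{-\gamma}-\frac{|x-z|^2}{2(m+1)(t-t_*)},\qquad A>0,\ t>t_* .
\]
The definition of solution in \cite{PV} follows \cite{CV,BV}. Besides the continuity of $u$ on $\Rd\times[0,\infty)$, we use only the following parts of it.
\begin{itemize}
\item[(V1)] If $\phi$ touches $u$ from above at a point with $u>0$, $t>0$, then $\phi_t\le ku\lapi^+\phi+|D\phi|^2$ there.
\item[(V2)] If $\phi$ touches $u$ from below at such a point, then $\phi_t\ge ku\lapi^-\phi+|D\phi|^2$ there.
\item[(V3)] If $\cB<u$ on $\{\cB\ge0\}$ at some time, then $\cB\le u$ at all later times.
\end{itemize}
As usual, (V1) remains valid when the contact is only from the past. By (V3), the sets $\Omega(t)$ are nondecreasing and exhaust $\Rd$.

\subsection{The equation on the free boundary}

\begin{lemma}\label{L:barrier}
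Let $Q$ be a bounded cylinder, and let $\phi\in C^2(\overline Q)$ satisfy $\phi_t>k\phi_+\lapi^+\phi+|D\phi|^2$ in $\overline Q$. If $u\le\phi_+$ on the parabolic boundary of $Q$, then $u\le\phi_+$ in $Q$.
\end{lemma}

\begin{proof}
Let $\psi:\R\to(1,\infty)$ solve $\psi'=1-\psi^{-1/k}$, and put $\psi_\delta(r)=\delta\psi(r/\delta)$. Then $k\psi_\delta\psi_\delta''+(\psi_\delta')^2=\psi_\delta'$, and $\psi_\delta(r)\to r_+$ locally uniformly as $\delta\to0$. The positive function $v=\psi_\delta(\phi+\eps)$ satisfies
\[
v_t-kv\lapi^+v-|Dv|^2=\psi_\delta'\,\big(\phi_t-kv\lapi^+\phi-|D\phi|^2\big).
\]
By semicontinuity, the strict inequality in the hypothesis holds with a uniform margin. So if first $\eps$ and then $\delta$ are small, the right side is positive and $u<v$ on the parabolic boundary. By (V1) there is no first contact between $u$ and $v$. Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

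\begin{lemma}\label{L:dry}
Suppose $u(\cdot,t_1)=0$ in $B_r(z)$ and $u\le M$ in $B_r(z)\times[t_1,t_2]$, where $t_2-t_1\le r^2/(C_0M)$ and $C_0=65+24k$. Then $u=0$ in $B_{r/2}(z)\times[t_1,t_2]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:barrier} to $\phi=4M(|x-z|^2/r^2-1/2)+C_0M^2(t-t_1)/r^2$, which is at most $3M$ in the cylinder.
\end{proof}

It follows that $\Omega(t)$ is bounded, and that the section of $\Pb$ at any time $t\ge0$ is $\supp u(\cdot,t)$.

\begin{lemma}\label{L:front}
Let $\phi\in C^2$ and $t_0>0$.
\begin{itemize}
\item[(i)] If the restriction of $u-\phi$ to $\Pb$ has a local maximum at $(x_0,t_0)\in\Pb$, then $\phi_t\le ku\lapi^+\phi+|D\phi|^2$ there.
\item[(ii)] If $u-\phi$ has a local minimum at $(x_0,t_0)$, then $\phi_t\ge ku\lapi^-\phi+|D\phi|^2$ there.
\end{itemize}
\end{lemma}

\begin{proof}
By (V1) and (V2), we may assume that $u=\phi=0$ at $(x_0,t_0)$.

Step 1. In (i), suppose that $\phi_t>|D\phi|^2$. Adding a quadratic function, we make the maximum strict. In a small cylinder centred at the point, Lemma~\ref{L:barrier} applies to $\phi-\eps$ for small $\eps$. Hence $u$ vanishes near $(x_0,t_0)$, which is impossible at a point of $\Pb$.

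Step 2. In (ii), suppose that $\phi_t<|p|^2$, where $p=D\phi(x_0,t_0)$. If $p=0$, then $u(x_0,t)>0$ for some $t<t_0$, contrary to the monotonicity of $\Omega(t)$. If $p\ne0$, choose $\cB$ with $\cB=0$ and $D\cB=p$ at $(x_0,t_0)$, so that $\cB_t=|p|^2$ there. Take $t_*$ close to $t_0$. Then, for times near $t_0$, the set $\{\cB\ge0\}$ lies in a small ball about $x_0$ in which $\phi\le u$ and $D^2(\phi-\cB)\ge I$. In this ball, at time $t_0-\tau$ with $\tau$ small,
\[
\phi-\cB\ge c\tau-C\tau|x-x_0|+\tfrac12|x-x_0|^2>0 .
\]
We can therefore increase $A$ slightly and apply (V3). This gives $u(x_0,t_0)>0$, a contradiction.
\end{proof}

By semicontinuity, these inequalities extend to closed jets.

\subsection{A change of variables}

We will often work with
\[
U(x,s):=t^\gamma u(x,t),\qquad s:=\frac{m+1}2\,t^{\frac2{m+1}},
\]
and we keep the name $P$ for the positivity set. The equation becomes
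\begin{equation}\label{E:U}
U_s=|DU|^2+kU\Big(\lapi U+\frac1{2s}\Big),
\end{equation}
in the sense of Lemma~\ref{L:front}. It is invariant under $U\mapsto\mu U(x,\mu s)$. The Barenblatt solutions with $t_*=0$ become $(A-|x-z|^2/4s)_+$.

From now on, $\ell(x)$ denotes either $x\cdot\theta$ with $|\theta|=1$, or $|x-z|$.

\begin{lemma}\label{L:W}
Let $b\in\R$ and $W=U+(\ell-b)^2/4s$.
\begin{itemize}
\item[(i)] For $\eps>0$, the restriction of $W-\eps/(s_2-s)$ to $\Pb$ has no local maximum at a point with $0<s<s_2$ where $\ell$ is smooth and $\ell\ne b$.
\item[(ii)] If $\ell=x\cdot\theta$, the maximum of $W(\cdot,s)$ over $\supp U(\cdot,s)$ is nonincreasing in $s$.
\end{itemize}
\end{lemma}

\begin{proof}
The test function $\phi=\eps/(s_2-s)-(\ell-b)^2/4s$ satisfies $\phi_s>|D\phi|^2$ and $\lapi\phi=-1/2s$. This proves (i).

For (ii), let $N(b)$ be the maximum of $W-\eps/(s_2-s)$ over $\Pb\cap\{s_1\le s<s_2\}$. If it is attained where $\ell=b$, then $N(b')>N(b)$ for all $b'\neq b$. This can happen for at most one $b$. For all other $b$, part (i) shows that the maximum is attained at $s=s_1$. We conclude by continuity in $b$, letting $\eps\to0$.
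\end{proof}

\section{Harnack inequality and regularity of the pressure}\label{S:harnack}

\subsection{The Harnack inequality}

For the PME, inequalities like the next one are obtained by integrating the Aronson--B\'enilan estimate \cite{AuB}. Here the order must be reversed, and we compare two space-time points directly. This method was used for other equations by Andrews, Hauer and Slegers \cite{AHS} and by Jeffres and Li \cite{JL}, who treat positive solutions of the infinity heat equation.

\begin{prop}\label{P:harnack}
For all $x,y\in\Rd$ and $0<s'<s$,
\begin{equation}\label{E:harnack}
U(x,s)\ge U(y,s')-\frac{|x-y|^2}{4(s-s')}.
\end{equation}
\end{prop}

\begin{proof}
Step 1. Suppose the inequality fails for some $s<s_1$. Let $g\in C^2[0,\infty)$ vanish near $0$, with $0\le g''\le1/2$ everywhere and $g''=1/2$ on $[\eps^2,\infty)$. Then $g(r)\le r^2/4$. Since $g-(g')^2$ is constant on $[\eps^2,\infty)$, we also have $g-(g')^2\le\eps^4/4$. With $\tau=s-s'+\eps$, maximize
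\[
U(y,s')-U(x,s)-\frac{g(|x-y|)}{\tau}-\eps(s-s')-\frac{\eps}{s_1-s}
\]
over $x,y\in\Rd$ and $0\le s'\le s<s_1$. For small $\eps$ the maximum is attained, and it exceeds a positive constant independent of $\eps$. Hence $U(y,s')>U(x,s)$. We have $s'>0$ because $U(\cdot,0)=0$, and $s'<s$ by uniform continuity.

The two test functions have the same spatial gradient $p$, with $|p|=g'/\tau$. The time derivative is $|p|^2-e$ at $(y,s')$ and at most $|p|^2-e$ at $(x,s)$, where
\[
e=\eps-\frac{g-(g')^2}{\tau^2}>0 .
\]
Lemma~\ref{L:front}(ii) shows that $U(x,s)>0$. It also shows that $p\ne0$, since the spatial Hessian of the test function vanishes when $p=0$.

Step 2. Let $\nu=p/|p|$ and $\eta=e/(kU(x,s))$. Let $X$ and $Y$ be the matrices at $(y,s')$ and $(x,s)$ given by the theorem on sums. From \eqref{E:U} and $U(y,s')>U(x,s)$ we get
\[
-X(\nu)\le\frac1{2s'}+\eta=:\frac1\alpha,\qquad -Y(\nu)\ge\frac1{2s}+\eta=:\frac1\beta .
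\]
Testing with the vectors $\alpha\nu$ and $\beta\nu$ gives
\[
0<\beta-\alpha\le\alpha^2X(\nu)-\beta^2Y(\nu)\le\frac{(\beta-\alpha)^2}{2\tau}.
\]
Thus $\beta-\alpha>2(s-s')$. This is impossible, because the function $s\mapsto2s/(1+2\eta s)$ has derivative less than $2$.
\end{proof}

In particular, $U$ is nondecreasing in $s$. Next, let $\phi$ touch $U$ from above or from below in a full neighbourhood of a point, and put $p=D\phi$. Applying \eqref{E:harnack} along the line with direction $(-2p,1)$, we obtain
\begin{equation}\label{E:HJ}
\phi_s\ge|D\phi|^2 .
\end{equation}
The same argument applies at points of differentiability, and gives the first inequality in \eqref{E:AB}.

\subsection{Lipschitz estimate in space}

The next lemma is a form of comparison with cones \cite{CEG}.

\begin{lemma}\label{L:convex}
Fix $s>0$ and let $\Psi(r)=\max_{\ell(x)=r}U(x,s)$. Then $\Psi(r)+r^2/4s$ is convex on the range of $\ell$.
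\end{lemma}

\begin{proof}
Suppose not. Then there are $\kappa>1/4s$ and a compact interval $I$, interior to the range of $\ell$, such that for all $b$ in some open interval the function $\Psi(r)+\kappa(r-b)^2$ attains its maximum over $I$ only at interior points. As in Lemma~\ref{L:W}, the point $r=b$ is a maximum point for at most one $b$. We choose a different $b$.

For large $j$, the function $U(x,s')+\kappa(\ell(x)-b)^2-j(s'-s)^2$ then has a local maximum with $\ell\ne b$ and $s'$ close to $s$. The corresponding test function has $D\phi\ne0$, so $U>0$ there. It also has $\lapi\phi=-2\kappa<-1/2s'$. Now \eqref{E:U} contradicts \eqref{E:HJ}.
\end{proof}

Take $\ell=|x-z|$ and $M=\max U(\cdot,s)$. By convexity, $\Psi'(0+)\le M/r+r/4s$ for all $r>0$, and so $\Psi'(0+)\le\sqrt{M/s}$. Since $z$ is arbitrary, $U(\cdot,s)$ is Lipschitz with this constant. This is the second inequality in \eqref{E:AB}.

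\subsection{Lipschitz estimate in time}

We already have a lower bound for $u_t$. The upper bound is a two-point version of Bernstein's argument for the time derivative; compare \cite{LY}.

\begin{prop}
The function $u$ is Lipschitz in $\Rd\times I$ for every compact interval $I\subset(0,\infty)$.
\end{prop}

\begin{proof}
Step 1. After shifting the origin of time, we may assume that $u\le N$ and $|Du|\le L$ for $0\le t\le t_2$. Let $g\in C^2[0,\infty)$ vanish near $0$, with $0\le g''\le1/4k$ everywhere and $g''=1/4k$ near infinity. For $0<t'\le t\le t_2$ and $0<\eps\le1$, put $\tau=t+\eps-t'$ and
\[
\Phi_\eps=u(x,t)-u(y,t')-\tau g\Big(\frac{|x-y|}\tau\Big)-M\log\frac{t+\eps}{t'} .
\]
We claim that, for $M$ large, $\Phi_\eps<0$ for all $\eps$. Taking $x=y$ and $\eps\to0$ then gives the result.

For large $M$ we have $\Phi_1<0$. We also have $\Phi_\eps\le C\eps-M\log(1+\eps/t_2)<0$ when $t=t'$. If the claim fails, take the largest $\eps$ for which $\Phi_\eps\ge0$ somewhere. Then $\Phi_\eps$ has maximum $0$, attained with $t'<t$. Write $u_1=u(x,t)$ and $u_2=u(y,t')$ at this point, so that $u_1>u_2$.

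Step 2. The common gradient $p$ satisfies $|p|=g'\le L$, so $r=|x-y|/\tau$ is bounded independently of $M$. The values of $\phi_t-|D\phi|^2$ for the two test functions are
\[
f_1=\frac M{t+\eps}-c_0,\qquad f_2=\frac M{t'}-c_0,\qquad\text{where } c_0=rg'-g+|p|^2\in[0,C].
\]
For large $M$ we thus have $f_1\ge M/(2(t+\eps))$ and $f_2\ge M/(2t')$. Since $f_1>0$, it follows as before that $p\ne0$.

Let $\nu=p/|p|$, $\alpha=ku_1/f_1$ and $\beta=ku_2/f_2$, and note that $\beta<\alpha$. The inequalities $f_1\le ku_1X(\nu)$ and $f_2\ge ku_2Y(\nu)$ give
\[
\alpha-\beta\le\alpha^2X(\nu)-\beta^2Y(\nu)\le\frac{(\alpha-\beta)^2}{4k\tau},
\]
so $\alpha-\beta\ge4k\tau$. On the other hand, $\Phi_\eps=0$ implies $u_1-u_2\le C\tau+M\tau/t'$. Hence
\[
\alpha-\beta=\frac{k(u_1-u_2)}{f_2}+\frac{ku_1(f_2-f_1)}{f_1f_2}\le2k\tau+\frac{C\tau}M .
\]
This is a contradiction for large $M$.
\end{proof}

\section{The arrival time}\label{S:arrival}

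\begin{lemma}\label{L:expand}
If $x\notin\supp u_0$ and $(x,t_0)\in\Pb$, then $u(x,t)>0$ for all $t>t_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:dry}, $u$ vanishes near $x$ up to some time $t_1\in(0,t_0)$. Suppose $u(x,t_2)=0$ with $t_2>t_0$. Then \eqref{E:harnack} gives $u(y,t)\le C|y-x|^2$ for $t_1\le t\le t_0$. Apply Lemma~\ref{L:dry} with $M=Cr^2$: if $u$ vanishes in $B_r(x)$, it vanishes in $B_{r/2}(x)$ after a time step that does not depend on $r$. After finitely many steps we find that $u(\cdot,t_0)$ vanishes near $x$, a contradiction.
\end{proof}

Consequently, over $\Rd\setminus\supp u_0$ we have $P=\{t>T(x)\}$ and $\Pb=\{t\ge T(x)\}$, and $T$ is positive and continuous. The argument below adapts the convexity property of one-dimensional interfaces found in \cite{V}.

\begin{proof}[End of the proof of Theorem~\ref{T:lip}]
Step 1. Fix $z\notin\supp u_0$, and let $S$ be the value of $s$ at $t=T(z)$. The function $\delta(s)=\dist(z,\supp U(\cdot,s))$ is positive, continuous and nonincreasing on $[0,S)$. We show that it is a concave function of $\sqrt s$.

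Fix $s_1\in(0,S)$ and put $\delta_1=\delta(s_1)$. Let $\Psi$ be as in Lemma~\ref{L:convex}, with $\ell=|x-z|$ and $s=s_1$. Define
\[
G_b(r)=\Psi(r)+\frac{(r-b)^2}{4s_1},\qquad L_b(s)=b-(b-\delta_1)\sqrt{s/s_1}.
\]
Choose $b\ge\delta_1$ so that the convex function $G_b$ has zero right derivative at $\delta_1$. Then $G_b\ge(b-\delta_1)^2/4s_1$ on $[\delta_1,\infty)$. Let $s>s_1$ and $0\le r\le\delta_1$, with $r>L_b(s)$. We apply \eqref{E:harnack} along a radius, starting from a maximum point of $U(\cdot,s_1)$ on the sphere of radius $b-(b-r)s_1/s\ge\delta_1$. This gives
\[
\max_{|x-z|=r}U(x,s)\ge\frac{(b-\delta_1)^2}{4s_1}-\frac{(b-r)^2}{4s}>0 .
\]
Hence $\delta\le L_b$ on $[s_1,S)$.

Step 2. If $b'>b$, then $G_{b'}$ is strictly decreasing on some interval $[\delta_1,r_1]$ with $r_1<b'$. Consider $W=U+(\ell-b')^2/4s$ on $\Pb\cap\{\ell\le r_1\}$. It is at most $G_{b'}(\delta_1)$ at time $s_1$, and on the sphere $\ell=r_1$ for $s$ close to $s_1$. By Lemma~\ref{L:W}(i), the same bound holds inside for a short time. This means that $\delta\ge L_{b'}$ for $s>s_1$ close to $s_1$.

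We have shown that $\delta$, as a function of $\sqrt s$, has a right tangent line at every point and lies below that line at later times. A continuous function with this property is concave. Therefore $\delta(s)\ge\delta(0)(1-\sqrt{s/S})$. For any $y$ with $T(y)<T(z)$, this gives
\[
|y-z|\ge\dist(z,\supp u_0)\Big(1-\big(T(y)/T(z)\big)^{\frac1{m+1}}\Big),
\]
which implies the local Lipschitz continuity of $T$ and \eqref{E:DT}.
\end{proof}

\subsection{A quantitative reflection principle}

Aleksandrov's reflection principle, as used in \cite{CVW,PV}, gives monotonicity outside $K$. We need a lower bound for the slope that does not deteriorate at the free boundary.

\begin{prop}\label{P:reflect}
Let $(x,s)\in\Pb$ with $s>0$, and suppose that $|y-z|\le|x-z|$ for all $z\in K$. Then
\[
U(y,s)\ge U(x,s)+\min_{z\in K}\frac{|x-z|^2-|y-z|^2}{4s}.
\]
\end{prop}

\begin{proof}
Step 1. Choose coordinates $x=(x_1,x')$ in which $x-y$ points along $e_1$ and $\max_Kz_1=0$. We must show that $U(y,s)\ge U(x,s)+(x_1^2-y_1^2)/4s$ when $x'=y'$ and $|y_1|\le x_1$.

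Fix $s_1,\eps>0$ and $\mu_0>1$. Let $\sigma(s)=\eps/(s_1-s)$ and $Q=(x_1-\sigma)^2-(y_1-\sigma)^2$. The set
\[
\Lambda=\{(x,y,s): s<s_1,\ (x,s)\in\Pb,\ x'=y',\ |y_1-\sigma|\le x_1-\sigma\}
\]
is compact, and $s>0$ on it. By Lemma~\ref{L:expand} and the monotonicity of $U$ in $s$, there is $\delta>0$ such that $U(x,s)+\delta^2/4s<\mu_0U(x,\mu_0s)$ on $\Lambda$. For $\mu\ge\mu_0$, put
\[
V(y,s)=\mu U(y,\mu s),\qquad G=\frac{(\sqrt Q+\delta)^2}{4s},\qquad \Phi_\mu=U(x,s)-V(y,s)+G .
\]
It suffices to prove that $\Phi_{\mu_0}<0$ on $\Lambda$, since we can then let $\mu_0\to1$ and $\eps\to0$.

For large $\mu$ we have $\Phi_\mu<0$. So if the claim fails, $\max_\Lambda\Phi_\mu=0$ for some $\mu\ge\mu_0$. At any maximum point $x\ne y$, by the choice of $\delta$. Moreover $Q>0$ there. Indeed, otherwise $y_1-\sigma=-(x_1-\sigma)<0$. Increasing $y_1$ by $h$ would then increase $G$ by at least $c\sqrt h$, while $V$ changes by $O(h)$.

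Step 2. We drop the constraint $x'=y'$, give $V$ its own time $s'$, and subtract $j|x'-y'|^2+j(s-s')^2$. As $j\to\infty$ along a subsequence, the maximum points converge to a maximum point of $\Phi_\mu$ on $\Lambda$. So for large $j$ we have $Q\ge c$ and $U(x,s)<V(y,s')$, and the only constraint that may be active is $(x,s)\in\Pb$. With $\kappa=(\sqrt Q+\delta)/(2s\sqrt Q)$, the gradients of the test functions for $U$ and $V$ are
\[
p=\big(-\kappa(x_1-\sigma),\,2j(x'-y')\big),\qquad q=\big(-\kappa(y_1-\sigma),\,2j(x'-y')\big).
\]
Note that $|p|^2-|q|^2=\kappa^2Q=G/s$. Let $f_1$ and $f_2$ be the values of $\phi_s-|D\phi|^2$ for the two test functions. Then
\begin{equation}\label{E:gap}
f_1-f_2=-G_s-\kappa^2Q=\kappa\,\sigma'(s)\,(x_1-y_1)\ge c .
\end{equation}
Moving $(x,y)$ to $(x+hp,y+hq)$ leaves $x'-y'$ unchanged and multiplies $\sqrt Q$ by $1-\kappa h$. The theorem on sums therefore gives $X(p)-Y(q)\le-\kappa^2Q/2s$, that is,
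\begin{equation}\label{E:pq}
X(p)+\frac{|p|^2}{2s}\le Y(q)+\frac{|q|^2}{2s}.
\end{equation}
By \eqref{E:HJ} we have $f_2\ge0$, so $f_1>0$. Lemma~\ref{L:front}(i) then shows that the left side of \eqref{E:pq} is positive, and hence $q\ne0$. Using $|q|<|p|$ and $U<V$, we obtain
\[
f_1\le kU\Big(\frac{X(p)}{|p|^2}+\frac1{2s}\Big)\le kV\Big(\frac{Y(q)}{|q|^2}+\frac1{2s}\Big)\le f_2+C|s-s'| .
\]
For large $j$ this contradicts \eqref{E:gap}.
\end{proof}

\section{Tangent cones. Proof of Theorem~\ref{T:main}}\label{S:cones}

\subsection{The arrival time of the level sets}

Fix $x_0\notin K$ and $t_0=T(x_0)$. Let $e$ be a unit vector with $x_0\cdot e>\max_{z\in K}z\cdot e$. Proposition~\ref{P:reflect} gives $-Du\cdot e\ge c$ in $P$ near $(x_0,t_0)$. Since $u$ is small there, \eqref{E:AB} then gives $u_t\ge c$. For $x$ near $x_0$ and small $\lambda>0$, we may therefore define $T(x,\lambda)$, close to $t_0$, by
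\[
u(x,T(x,\lambda))=\lambda,\qquad T(x,0)=T(x).
\]
This is a Lipschitz function of $z=(x,\lambda)$ near $z_0=(x_0,0)$ in the half-space $H=\{\lambda\ge0\}$. For $\lambda>0$ it is differentiable exactly where $u$ is, with gradient $(-Du,1)/u_t$. We write gradients as $p=(p',n)\in\Rd\times\R$. They lie in the compact convex set $\{|p|\le C,\ n\ge c,\ p'\cdot e\ge c\}$. For $p'\ne0$ and $n>0$, define
\[
F(p)=\frac{|p'|^2}n-1,\qquad \xi(p)=\Big(-\frac{p'}{|p'|},\frac{|p'|}n\Big).
\]
The function $F$ is convex, and
\begin{equation}\label{E:ids}
p\cdot\xi(p)=0,\qquad DF(p)\cdot p=F(p)+1 .
\end{equation}

\begin{lemma}\label{L:hodo}
Let $p'\ne0$ and $n>0$, and take jets relative to $H$.
\begin{itemize}
\item[(i)] If $(p,X)\in\bar J^{2,+}T(z)$ and $\lambda>0$, then $k\lambda X(\xi(p))\ge F(p)$ and $F(p)\le\gamma\lambda n/T$.
\item[(ii)] If $(p,Y)\in\bar J^{2,-}T(z)$ and $\lambda\ge0$, then $k\lambda Y(\xi(p))\le F(p)$.
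\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi$ be a test function for $T$ with gradient $p$, and define $w$ by $\phi(x,w(x,t))=t$. At the contact point $w_t=1/n$ and $Dw=-p'/n$. Differentiating twice in the direction of $Dw$ gives $n\lapi w=-D^2\phi(\xi(p))$. Thus
\[
n\big(w_t-kw\lapi w-|Dw|^2\big)=k\lambda\,D^2\phi(\xi(p))-F(p).
\]
If $T\le\phi$, then $u\ge w$, and we apply Lemma~\ref{L:front}(ii) and \eqref{E:HJ}. If $T\ge\phi$ in $H$, then $u\le w$ on $\Pb$, and we apply Lemma~\ref{L:front}(i).
\end{proof}

Let $\cC$ be Clarke's set of generalized gradients at $z_0$,
\[
\cC=\bigcap_{\delta>0}\overline{\operatorname{conv}}\,\{DT(z): |z-z_0|<\delta,\ \lambda>0,\ DT(z)\text{ exists}\}.
\]
The rescalings $T_r(z)=(T(z_0+rz)-t_0)/r$ satisfy the same second order inequalities as $T$, and the last bound in Lemma~\ref{L:hodo}(i) becomes $F(p)\le Cr\lambda$. For $z_1,z_2$ in a bounded subset of $H$, the mean value theorem gives a vector $\bar p$ with
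\begin{equation}\label{E:mv}
T_r(z_1)-T_r(z_2)=\bar p\cdot(z_1-z_2),\qquad \dist(\bar p,\cC)\to0\ \text{ uniformly as }r\to0 .
\end{equation}
A \emph{blow-up} $T_\infty$ is a locally uniform limit of $T_r$ along a sequence $r\to0$.

\subsection{Propagation of extremal gradients}

We say that $p_0=(p_0',n_0)\in\cC$ is \emph{extremal} if it is the unique point of $\cC$ farthest from some $a\in\R^{d+1}$ with $a_{d+1}<0$. To such a point we associate the linear operator
\[
\cL\vartheta:=k\lambda\,D_z^2\vartheta(\xi(p_0))-DF(p_0)\cdot D_z\vartheta-\vartheta_t ,
\]
acting on functions $\vartheta(z,t)$. The following lemma is the main step of the proof.

\begin{lemma}\label{L:key}
Let $p_0$ be extremal and let $T_\infty$ be a blow-up. Then $F(p_0)=0$. Moreover, if $\vartheta\in C^2(\R^{d+1}\times\R)$ and the set
\[
Z=\{z\in H:\vartheta(z,T_\infty(z))\le\vartheta(0,0)\}
\]
is bounded, then $(\cL\vartheta)(z,T_\infty(z))\ge0$ for some $z\in Z$.
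\end{lemma}

\begin{proof}
We prove both statements together; for the first one we may take $\vartheta=|z|^2$.

Step 1. Let $B$ be an open ball containing $Z$, and put $\Theta(z)=\vartheta(z,T_r(z))$. We maximize
\[
\Phi(z_1,z_2)=T_r(z_1)-T_r(z_2)-a\cdot(z_1-z_2)-\frac{|z_1-z_2|^2}{2\tau}-\eta\tau\,\Theta(z_2)
\]
over $z_1,z_2\in\overline B\cap H$. We will let first $\tau\to0$, then $r\to0$ along the sequence defining $T_\infty$, and finally $\eta\to0$, taking subsequences as needed.

At a maximum point, set $p_1=a+(z_1-z_2)/\tau$. By \eqref{E:mv},
\[
\Phi/\tau=\tfrac12|\bar p-a|^2-\tfrac12|\bar p-p_1|^2-\eta\,\Theta(z_2).
\]
By the definition of $\cC$, there are points of differentiability $z\to0$ with $\liminf|DT_r(z)-a|\ge|p_0-a|$. Comparing with the pairs $(z+\tau(DT_r(z)-a),\,z)$, we find
\[
\liminf_{\tau\to0}\ \max\Phi/\tau\ge\tfrac12|p_0-a|^2-\eta\,\vartheta(0,0).
\]
After the first two limits, $z_1$ and $z_2$ have a common limit $z$, we have $\bar p\in\cC$, and
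\[
\tfrac12\big(|p_0-a|^2-|\bar p-a|^2\big)+\tfrac12|\bar p-p_1|^2+\eta\big(\vartheta(z,T_\infty(z))-\vartheta(0,0)\big)\le0 .
\]
The first two terms are nonnegative. Hence $z\in Z$, and in particular $z_1,z_2$ eventually lie in $B$. Since the farthest point is unique, $\bar p$ and $p_1$ tend to $p_0$ as $\eta\to0$.

Step 2. Apply the theorem on sums to $T_r$ and $\widetilde T=T_r+\eta\tau\Theta$. It gives $(p_1,X)\in\bar J^{2,+}T_r(z_1)$ and $(p_1,\widetilde Y)\in\bar J^{2,-}\widetilde T(z_2)$. For small $\tau$, the map $t\mapsto t+\eta\tau\vartheta(z,t)$ is an increasing $C^2$ change of the dependent variable. So there is $(p_2,Y)\in\bar J^{2,-}T_r(z_2)$ with
\begin{align*}
p_1&=p_2+\eta\tau(D_z\vartheta+\vartheta_t\,p_2),\\
\widetilde Y(\xi_2)&=(1+\eta\tau\vartheta_t)\,Y(\xi_2)+\eta\tau D_z^2\vartheta(\xi_2).
\end{align*}
Here $\xi_i=\xi(p_i)$, and we have used $p_2\cdot\xi_2=0$. Since $\xi$ is smooth near $p_0$,
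\[
X(\xi_1)-\widetilde Y(\xi_2)\le|\xi_1-\xi_2|^2/\tau\le C\eta^2\tau .
\]

Step 3. Because $a_{d+1}<0$, we have $\lambda_1-\lambda_2=\tau(n_1-a_{d+1})>0$. In particular $\lambda_1>0$, although $\lambda_2$ may vanish. Lemma~\ref{L:hodo} gives
\[
\frac{\lambda_2}{\lambda_1}F(p_1)\le k\lambda_2X(\xi_1)\le(1+\eta\tau\vartheta_t)F(p_2)+\eta\tau k\lambda_2D_z^2\vartheta(\xi_2)+C\eta^2\tau .
\]
By Taylor's formula and \eqref{E:ids},
\[
(1+\eta\tau\vartheta_t)F(p_2)=F(p_1)-\eta\tau\big(DF(p_2)\cdot D_z\vartheta+\vartheta_t\big)+O(\eta^2\tau^2).
\]
We subtract $F(p_1)$ and divide by $\tau$ to obtain
\begin{equation}\label{E:key}
-(n_1-a_{d+1})\,\frac{F(p_1)}{\lambda_1}\le\eta\,\Big((\cL\vartheta)(z_2,T_r(z_2))+o(1)\Big),
\end{equation}
where $o(1)$ tends to zero in the iterated limit.

Since $F(p_1)\le Cr\lambda_1$, the left side is at least $-Cr$. Dividing by $\eta$ and taking the three limits in order, we get $\cL\vartheta\ge0$ at a point of $Z$. Since $\lambda_1$ is bounded, we also have $-C\eta\le F(p_1)\le Cr$. Hence $F(p_0)=0$.
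\end{proof}

The identity $F(p_0)=0$ says that $p_0$ is the gradient associated with a traveling wave. Indeed, put $q=-p_0'/n_0$ and $V=|q|$. Then $n_0=V^{-2}$, and $p_0\cdot z$ is the level arrival time of $(q\cdot x+V^2t)_+$. We now show that the front of every blow-up is never behind the front of this wave.

\begin{lemma}\label{L:support}
If $p_0$ is extremal, then $T_\infty(x,0)\le p_0'\cdot x$ for every blow-up $T_\infty$ and every $x\in\Rd$.
\end{lemma}

\begin{proof}
Step 1. We first prove that $T_\infty(2q,V^2)=-1$. We have $\xi(p_0)=(q/V,V)$ and $-DF(p_0)=(2q,V^2)$. Let $x^\perp$ be the component of $x$ orthogonal to $q$, and put
\[
\zeta=\lambda-q\cdot x-V^2t,\qquad \omega=\lambda+V^2t .
\]
The operator $\cL$ annihilates every function of $(\zeta,x^\perp)$, and $\cL[g(\omega)]=k\lambda V^2g''(\omega)$. Take $g(\omega)=(\eps^2-\omega^2)_+^3$, which satisfies $g''\ge-C_\eps g$. Let $\chi(t)$ be a smooth cutoff, equal to $1$ for $t\ge-1$ and to $0$ for $t\le-1-\eps$. Set
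\[
\vartheta=M\big(\zeta^2+|x^\perp|^2\big)-\chi(t)\,e^{-Nt}g(\omega).
\]
On the set where $\lambda\ge0$ and $\vartheta\le\vartheta(0,0)=-\eps^6$, we have
\[
|\omega|<\eps,\qquad -1-\eps<t<\eps/V^2,\qquad \zeta^2+|x^\perp|^2\le C(N,\eps)/M .
\]
This set is bounded, and on it $\lambda$ is bounded independently of $M$ and $N$. We fix $N=N(\eps)$ so large that, on the part of the set where $t>-1$,
\[
\cL\vartheta=-e^{-Nt}\big(Ng+k\lambda V^2g''\big)<0 .
\]
By Lemma~\ref{L:key}, the graph of $T_\infty$ meets the set at a point with $t\le-1$. As $M\to\infty$ and then $\eps\to0$, these points converge to $t=-1$, $\lambda=V^2$, $x=2q$. This proves the claim.

Step 2. For every $L>0$, the function $T_\infty(L\,\cdot)/L$ is also a blow-up. Hence $T_\infty(2Lq,LV^2)=-L$. In other words, along the sequence defining $T_\infty$,
\[
u\big(x_0+2rLq,\ t_0-rL+o(r)\big)=rLV^2 .
\]
We apply \eqref{E:harnack} from these points. For $t>-L$ it gives
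\[
\liminf_{r\to0}\frac{u(x_0+rx,t_0+rt)}r\ge LV^2-\frac{|x-2Lq|^2}{4(t+L)} .
\]
As $L\to\infty$, the right side tends to $q\cdot x+V^2t$. So $T_\infty(x,0)\le t$ whenever $t>-q\cdot x/V^2=p_0'\cdot x$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Step 1. Let $\cD(x_0)=\{p':p\in\cC\}$. This set is compact and convex, and it does not contain $0$ because $p'\cdot e\ge c$. It is upper semicontinuous in $x_0$ by the definition of $\cC$. By \eqref{E:mv}, every blow-up satisfies $T_\infty(h,0)\ge\min_{\cC}p'\cdot h$.

For the reverse inequality, consider the convex function $a\mapsto\max_{p\in\cC}(|p|^2-2p\cdot a)$. It is differentiable almost everywhere, so almost every $a$ has a unique farthest point in $\cC$. Choose such an $a$ within distance $1$ of $(Lh,-2)$, with $L$ large. Its farthest point $p_0$ is extremal, and satisfies $p_0'\cdot h\le\min_{\cC}p'\cdot h+C/L$. Applying Lemma~\ref{L:support} and letting $L\to\infty$, we conclude that
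\[
T_\infty(h,0)=\min_{p\in\cD(x_0)}p\cdot h
\]
for every blow-up. This proves \eqref{E:cone}.

Step 2. Suppose $\cD(x_0)=\{p'\}$. Then $T$ is differentiable at $x_0$, with $DT(x_0)=p'$. The continuity of $DT$ on the set of such points follows from the upper semicontinuity of $\cD$.

In this case $\cC=\{p'\}\times[n_-,n_+]$. Its upper end is extremal, so $n_+=|p'|^2$ by Lemma~\ref{L:key}. By \eqref{E:AB} and the convexity of $F$, we have $F\le0$ on $\cC$, so $n_-\ge|p'|^2$. Thus $\cC$ is a single point, and $(-Du,1)/u_t\to(p',|p'|^2)$. This proves (b).

Step 3. Part (a) follows from \eqref{E:cone} by the argument used for convex functions, cf.\ \cite{AAC}. Take affinely independent rational vectors $q_0,\dots,q_j$, and let $\pi$ be the orthogonal projection onto the span of the $q_i-q_0$. Take a rational $\delta>0$ so small that $\max_i|(q_i-q_0)\cdot v|\ge4\delta|\pi v|$ for all $v$. For $l\in\mathbb N$, consider the set of points $x$ such that
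\[
T(y)\le T(x)+q_i\cdot(y-x)+\delta|y-x|\qquad\text{for all $i$ and all }|y-x|<1/l .
\]
By \eqref{E:cone}, these countably many sets cover $\Sigma_j$. If $x,y$ belong to one of them and $|x-y|<1/l$, then $|(q_i-q_0)\cdot(y-x)|\le2\delta|y-x|$ for all $i$. Hence $|\pi(y-x)|\le|y-x|/2$. Each set is therefore locally contained in a Lipschitz graph over $\ker\pi$, which has dimension $d-j$.
\end{proof}

\section{Special solutions. Proof of Theorem~\ref{T:huygens}}\label{S:special}

\begin{proof}
Step 1. In this proof we define $U$ and $s$ with $1+t$ in place of $t$. Equation \eqref{E:U} and Lemma~\ref{L:W} remain valid, with initial time $s_0=(m+1)/2$. With $A=R^2/4s_0$, the data are $U(\cdot,s_0)=(A-\dist(\cdot,E)^2/4s_0)_+$. We must show that the positivity set is $\{\dist(\cdot,E)<2\sqrt{As}\}$.

By (V3), $U\ge A'-|x-z|^2/4s$ for all $z\in E$ and $A'<A$. This gives one inclusion. Next, let $\{x\cdot\theta=b\}$ be a hyperplane containing $E$. Since $|x\cdot\theta-b|\le\dist(x,E)$, Lemma~\ref{L:W}(ii) shows that $U\le A$ everywhere.

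Step 2. Fix $z\notin\supp u_0$. Now let $b=\dist(z,E)$, and let $S$ be the first value of $s$ with $z\in\supp U(\cdot,s)$. Consider $W=U+(|x-z|-b)^2/4s$ on the set
\[
\Pb\cap\{|x-z|\le b,\ s_0\le s<S\},
\]
which contains no point with $x=z$. At $s=s_0$ we have $W\le A$, because $\dist(x,E)\ge b-|x-z|$. On the sphere $|x-z|=b$ we have $W=U\le A$. By Lemma~\ref{L:W}(i), $W\le A$ on the whole set.

Hence $U(x,s)=0$ when $|x-z|<b-2\sqrt{As}$ and $s<S$, and by continuity also for $s=S$. Since $z\in\supp U(\cdot,S)$, we conclude that $b\le2\sqrt{AS}$. This gives the other inclusion.
\end{proof}

\section{Large time behaviour. Proof of Theorem~\ref{T:shape}}\label{S:large}

\begin{proof}
Step 1. We return to the original $U$ and $s$. By Lemma~\ref{L:W}(ii), $A:=\sup U$ is finite. By \eqref{E:harnack}, $U(x,s)\nearrow A$ for every $x$. Define $R$ by $R^2=2(m+1)A$, so that $2\sqrt{As}=Rt^{1/(m+1)}$. This proves the first part of \eqref{E:mono}. From now on we regard $h$ as a function of $(\theta,s)$.

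Step 2. Fix $\theta$ and $s_1>0$. Let $\ell=x\cdot\theta$ and $b=h(\theta,s_1)-2\sqrt{As_1}$. By Lemma~\ref{L:convex}, the function $\Psi(r)+(r-b)^2/4s_1$ is convex. It is at most $A$ at $r=b$, and equals $A$ at $r=h(\theta,s_1)$. So $W\le A$ on $\Pb\cap\{\ell\ge b\}$ at time $s_1$. On the hyperplane $\ell=b$ we always have $W=U\le A$. By Lemma~\ref{L:W}(i), the bound persists, and therefore $h(\theta,s)\le b+2\sqrt{As}$ for $s\ge s_1$. Thus $h-2\sqrt{As}$ is nonincreasing.

For a lower bound, take instead for $b$ the midpoint of the interval $[-h(-\theta,s),h(\theta,s)]$. By convexity, the maximum of $W(\cdot,s)$ over $\supp U(\cdot,s)$ equals $(h(\theta,s)+h(-\theta,s))^2/16s$. By Lemma~\ref{L:W}(ii), this maximum is at least $A$. Hence
\[
h(\theta,s)-2\sqrt{As}\ge-\big(h(-\theta,s)-2\sqrt{As}\big)\ge-h(-\theta,0).
\]
So the limit $c(\theta)$ exists and satisfies the stated bounds.

Step 3. Let $K\subset\overline B_{R_0}(0)$. By Proposition~\ref{P:reflect},
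\begin{equation}\label{E:wet}
x\in\supp U(\cdot,s)\ \text{ and }\ |x|^2-|y|^2>2R_0|x-y|\quad\Longrightarrow\quad U(y,s)>0 .
\end{equation}
Write $h=h(\theta,s)$, and let $x=h\theta+w$, with $w\perp\theta$, be a point of the support. Since $U(h\theta,s)=0$, \eqref{E:wet} gives $|w|\le2R_0$. The vector $w$ is the tangential gradient of $h(\cdot,s)$ wherever that gradient exists. So these functions are uniformly Lipschitz on the sphere. Hence $c$ is Lipschitz, and the convergence to $c$ is uniform.

Finally, for $y=r\theta$ with $0\le r<h$,
\[
|x|^2-|y|^2-2R_0|x-y|\ge(h-r)(h-2R_0)-R_0^2 .
\]
For large $s$, we conclude that $U(r\theta,s)>0$ when $0\le r<h-R_0^2/(h-2R_0)$. On the other hand, $U(r\theta,s)=0$ when $r\ge h$. Every free boundary point therefore satisfies $|x|=h(x/|x|,s)+O(s^{-1/2})$, which completes the proof.
\end{proof}

\section*{Comments and open problems}

In $K\setminus\supp u_0$, where holes close and fronts meet head on, we have proved only that the free boundary is Lipschitz. There the spatial gradient may vanish at positive levels, and the vector $\xi(p)$ in Lemma~\ref{L:key} is discontinuous at $p'=0$. We expect \eqref{E:cone} to hold in this region too.

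Formula \eqref{E:cone} is the first order behaviour of a semiconcave function, and $T$ is locally semiconcave in the examples of Theorem~\ref{T:huygens}. We do not know whether this is always so. It would also be interesting to characterize the functions $c$ that can occur in Theorem~\ref{T:shape}. We have not addressed the uniqueness problem raised in \cite{PV}.

\end{document}
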